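# Global Economic Optimality in Lossy, Meshed Microgrids without Time-Scale Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dörfler, Simpson-Porco and Bullo showed that primary, secondary and tertiary microgrid control can run on a single time scale. Their analysis is local and covers acyclic networks with fixed voltage magnitudes and a uniform resistance-to-reactance ratio. We give a nearest-neighbor controller with a global guarantee for the full AC power flow, on any topology and with any line impedances. It stores a constant amount of data per bus and per line. Whenever the semidefinite relaxation of the dispatch problem is exact, the voltages converge almost surely to the global optimum, from every admissible initial state and for all positive gains. Upper ratings on voltages and line currents are respected throughout the transient. For smooth costs the controller is time-invariant, and convergence is exponential under strict complementarity. Hard constraints, including constant-power demands at converter buses, are met asymptotically by a fixed smoothing schedule, with a polynomial bound on the settling time.

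## I. Introduction

An islanded microgrid must synchronize, restore its frequency and dispatch its sources at least cost. In [1], these tasks are carried out together by distributed controllers whose gains need no tuning. The conclusions of [1] ask for global guarantees, cyclic topologies, nonuniform losses and voltage dynamics. In that generality the dispatch problem is nonconvex and has suboptimal local minima. The question is whether a local, tuning-free feedback can still find the best operating point.

*Feedback Control of AC Power Flow:* Lossless cyclic networks are treated in [2]. Dispatchable virtual oscillators synchronize almost globally, but to set-points computed beforehand [3]. Feedback optimization removes the need for set-points [4]–[7]. Its guarantees concern convex approximations, local solutions, or radial networks under additional conditions, and often assume a time-scale separation. Primal-dual flows for the nonconvex problem are known to be locally stable [8].

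*Convex Relaxation:* Some hypothesis is needed, since AC feasibility is strongly NP-hard [9]. The standard one is exactness of the semidefinite relaxation [10], [11]. The closest control result is [12], where inverters converge globally to the solution of the relaxation. There, an operator who knows the network solves a semidefinite program at each update, and the step sizes diminish. Distributed solvers such as [13] solve semidefinite subproblems over areas that must enclose the cycles. Low-rank factorizations [14] are cheaper, but can have spurious minima unless the rank grows with the problem size [15]; see [16] for local guarantees.

*Origin of the Ideas:* We borrow three ideas from optimization:

- building a semidefinite matrix from rank-one updates [17];
- storing only the linear measurements of that matrix which are needed [18];
- combining such updates with factored descent [19].

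Those methods compute an extreme eigenvector in an inner loop, using network-wide inner products. Our probe dynamics resemble Oja's rule [20], and the use of noise to avoid unstable equilibria is classical [21]. The new ingredients are a purely local law with an exact energy balance, which eliminates the inner loop, and a noise feedback that excludes whole continua of suboptimal equilibria yet vanishes at the optimum.

*Contributions and Contents:* Section II presents the model and the controller. Section III shows that, under exactness, an equilibrium is stable if and only if it is globally optimal. Section IV proves global convergence for all gains, which is the main result. Section V treats hard constraints and settling time, and Section VI gives an example. To our knowledge, no earlier nearest-neighbor controller with constant memory per line has such a guarantee on general meshed networks.

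### Preliminaries and Notation

We write $\dagger$ for the conjugate transpose and $|\cdot|$ for the Euclidean or Frobenius norm. For Hermitian matrices, $\langle A,B\rangle=\operatorname{tr}(AB)$, and gradients refer to this inner product. A subscript $\circ$ deletes the entry, or the row and column, with index $0$. The processes $B_i$ are independent circular complex Brownian motions with $\mathbb E|B_i(t)|^2=t$.

We use two standard facts. A nonnegative continuous local supermartingale $X$ converges almost surely, and $\mathbb P(\sup X\ge a)\le X(0)/a$. A continuous local martingale whose quadratic variation is $O(t)$ is almost surely $o(t)$.

## II. Microgrid Model, Dispatch, and Controller

### A. Network Model

The network is a connected graph on the buses $\{0,\dots,n\}$, with adjacency $i\sim j$ and unweighted Laplacian $\mathcal L$. Phasors refer to a common frame rotating at the nominal frequency. Currents and voltages satisfy $I=Yv$, where $Y$ is any complex matrix whose off-diagonal entries are supported on the lines.

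Bus $0$ holds $v_0=1$. Every other bus has a converter acting as a controllable voltage source. Buses without a converter carry impedance loads and have been eliminated by Kron reduction.

For a Hermitian matrix $W$, let
$$z_i(W)=\big(W_{ii},(W_{ij},W_{jj})_{j\sim i}\big).$$
For $W=vv^\dagger$, the operational quantities at bus $i$ are linear in $z_i(W)$:
$$|v_i|^2=W_{ii},\qquad S_i=\sum\nolimits_j\overline{Y_{ij}}\,W_{ij},\qquad |I_{ij}|^2=|y_{ij}|^2(W_{ii}+W_{jj}-2\operatorname{Re}W_{ij}).$$
Here $S_i$ is the complex power injection, and $y_{ij}$ and $I_{ij}$ are the series admittance and current of a line.

### B. Economic Dispatch and Its Relaxation

Let $C(W)=\sum_iC_i(z_i(W))$, and let $\mathcal K_i$ be closed convex sets. The *AC economic dispatch* is
$$\text{minimize }C(vv^\dagger)\quad\text{subject to } v_0=1,\ \ z_i(vv^\dagger)\in\mathcal K_i\ \text{ for all } i. \tag{1}$$
The *hard constraints* $\mathcal K_i$ can express fixed demands and limits on generation, voltages, currents and line angles.

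The *relaxation* of (1) replaces $vv^\dagger$ by any matrix in $\mathcal W=\{W\succeq0:W_{00}=1\}$. We denote its optimal value by $f^\star$.

**Assumption 1.** Each $C_i$ is convex with locally Lipschitz gradient on an open convex set $\Omega_i$, and equals $+\infty$ elsewhere. The sets $\{W\in\mathcal W:C(W)\le c\}$ are compact, and $f^\star<\infty$.

In particular, costs may contain barriers. A barrier may vanish in the normal operating range and blow up at an emergency rating.

Every $W\in\mathcal W$ has a unique decomposition
$$W=vv^\dagger+Z,\qquad v_0=1,\quad Z\succeq0,\quad Z_{00}=0. \tag{2}$$
Indeed, $v$ is column $0$ of $W$, and $Z_\circ$ is the Schur complement.

**Definition 1 (Exact and Regular Relaxations).** The relaxation is *exact* if all its solutions have rank one. In the absence of hard constraints, it is *regular* if $\nabla C(W^\star)_\circ\succ0$ at a solution $W^\star$.

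An exact relaxation has a unique solution $v^\star v^{\star\dagger}$, because the midpoint of two distinct rank-one solutions has rank two. The vector $v^\star$ is then the global minimizer of (1). Regularity is a strict complementarity condition. It implies exactness by Lemma III.3 below.

### C. The Controller

Besides the physical voltage $v$, the controller has a *probe* $u\in\mathbb C^{n+1}$ with $u_0=0$ and a Hermitian *memory* $Z$ whose row $0$ is zero. Only the entries $Z_{ij}$ with $i=j$ or $i\sim j$ are stored. We call these the *graph entries*.

Let $f_t$ be the cost used for feedback. It equals $C$ in Sections III and IV. Define
$$W=vv^\dagger+Z,\qquad H=\nabla f_t(W),$$
$$N_i=\Big(|Z_{ii}|^2+\sum\nolimits_{j\sim i}|Z_{ij}|^2\Big)^{1/2},\qquad g_i=\frac{\operatorname{Re}(HZ)_{ii}}{N_i},$$
with $g_i=0$ if $N_i=0$. For $i,j\ge1$, the control law is
$$\dot v_i=-\alpha_i(Hv)_i, \tag{3a}$$
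$$du_i=-\beta_i\big[(Hu)_i+|u_i|^2u_i\big]dt+\sigma\sqrt{\beta_i\tau_i}\,dB_i, \tag{3b}$$
$$\dot Z_{ij}=u_i\overline{u_j}-(\eta_ig_i+\eta_jg_j)Z_{ij}. \tag{3c}$$
The gains $\alpha_i,\beta_i,\eta_i>0$ are arbitrary, and $\sigma\in(0,1]$ may be arbitrarily small. The noise intensities $\tau_i$ are specified later.

A state is *admissible* if $z_i(W)\in\Omega_i$ for all $i$ and the stored entries of $Z$ have a positive semidefinite completion. Any voltage profile of finite cost is admissible with $Z=0$ and $u=0$.

**Remark 1 (Information Structure).** The matrix $H$ is supported on the graph entries. Its row $i$ involves only the marginal costs of bus $i$ and its neighbors. Bus $i$ obtains $z_i(vv^\dagger)$ from its voltage, its line currents and the admittances of its own lines. Thus (3) needs only neighbor messages, and no knowledge of $n$ or of the remote network.

For $Z=0$ and lossless lines with active power costs, (3a) moves each angle according to a weighted disagreement of marginal costs. The probe grows when the present operating point is not globally optimal. The memory records the direction found by the probe and is later discharged.

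## III. Dissipation and Stable Equilibria

Let $\beta=\operatorname{diag}(\beta_1,\dots,\beta_n)$, and set
$$x=\beta^{-1/2}u_\circ,\qquad A=\beta^{1/2}H_\circ\beta^{1/2},\qquad \ell=\max\{0,-\lambda_{\min}(A)\}.$$
Define the *dissipation* and the *energy* by
$$D_i=2\alpha_i|(Hv)_i|^2+2\eta_ig_i^2N_i+|u_i|^4,\qquad D=\sum\nolimits_{i\ge1}D_i,$$
$$\Phi=f_t(W)-f^\star+\tfrac12|x|^2 .$$

On a compact set of admissible states, $K$ denotes a constant that may change from line to line. It is always bounded by a fixed polynomial in $n$, $1/\sigma$, the gains and their reciprocals, and bounds on that set for $|W|$, $|u|$, $|H|$ and the Lipschitz constant of $\nabla C$.

**Lemma III.1 (Energy Balance).** From an admissible state, (3) has a unique local solution. It is admissible while it exists, and
$$d\Phi=\Big(\partial_tf_t-D+\tfrac{\sigma^2}2\sum_{i\ge1}\tau_i\Big)dt+\sigma\sum_{i\ge1}\sqrt{\tau_i}\operatorname{Re}(\overline{x_i}\,dB_i). \tag{4}$$
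On compact sets, $|u|^2\le K\sqrt D$, and all graph entries satisfy $|\dot W_{ij}|\le K\sqrt D$.

*Proof.* Each function $\overline{Z_{ik}}Z_{ij}/N_i$ is homogeneous of degree one in row $i$ of $Z$ and smooth away from zero. It is therefore Lipschitz, so the drift of (3) is locally Lipschitz.

Choose a positive semidefinite completion of $Z(0)$, and impose (3c) on all its entries:
$$\dot Z=uu^\dagger-\Gamma Z-Z\Gamma,\qquad \Gamma=\operatorname{diag}(0,\eta_1g_1,\dots,\eta_ng_n).$$
The extra entries do not affect the stored ones. Since $|g_i|\le|H|$, variation of constants gives $Z(t)\succeq0$. We use this completion from now on, so that $W(t)\in\mathcal W$.

By the chain rule,
$$\tfrac d{dt}f_t(W)=\partial_tf_t-2\sum\alpha_i|(Hv)_i|^2+u^\dagger Hu-2\sum\eta_ig_i^2N_i .$$
By Itô's formula, the drift of $\frac12|x|^2$ is $-u^\dagger Hu-\sum|u_i|^4+\frac{\sigma^2}2\sum\tau_i$. The terms $u^\dagger Hu$ cancel in the sum, which proves (4). The last assertions follow from the definition of $D$ and from $|g_iZ_{ij}|\le\sqrt{N_i}\,(g_i^2N_i)^{1/2}$. ∎

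Without hard constraints, Assumption 1 shows that a bound on $\Phi$ confines $(v,u,Z)$ to a compact set of admissible states.

**Lemma III.2 (Optimality Gap).** Let $W'=v'v'^\dagger+Z'\in\mathcal W$ have finite cost, and put $e=v'-v$. Then
$$f_t(W)-f_t(W')\le\langle H,Z\rangle-2\operatorname{Re}(e^\dagger Hv)-e^\dagger He-\langle H,Z'\rangle. \tag{5}$$
On compact sets, it follows that
$$f_t(W)-f_t(W')\le K(\sqrt D+\ell). \tag{6}$$

*Proof.* The right side of (5) equals $\langle H,W-W'\rangle$, so (5) follows from convexity. We have $\langle H,Z\rangle=\sum g_iN_i\le K\sqrt D$. Since $e_0=0$, we also have $|e^\dagger Hv|\le K\sqrt D$. The last two terms of (5) involve only $H_\circ$, and $H_\circ\succeq-K\ell I$. ∎

**Lemma III.3 (Regular Optima).** Suppose there are no hard constraints and the relaxation is regular. Then it is exact. Moreover, there is $c>0$ such that all admissible states near $(v^\star,0,0)$ satisfy $A\succeq cI$ and
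$$c\big(|v-v^\star|^2+\operatorname{tr}Z\big)\le C(W)-f^\star\le D/c. \tag{7}$$

*Proof.* Decompose the regular solution as $v^\star v^{\star\dagger}+Z^\star$, and let $H^\star$ be the gradient there. Varying $v^\star$ and rescaling $Z^\star$ give $(H^\star v^\star)_\circ=0$ and $\langle H^\star,Z^\star\rangle=0$. Hence $Z^\star=0$. Convexity now yields
$$C(W)-f^\star\ge(v-v^\star)^\dagger H^\star(v-v^\star)+\langle H^\star,Z\rangle .$$
This proves exactness and the lower bound.

Near the optimum, $H_\circ\succeq\mu I$ for some $\mu>0$. Then (5) gives
$$C(W)-f^\star\le\langle H,Z\rangle+|(Hv)_\circ|^2/\mu .$$
Also $\sum N_i\le\sqrt n\operatorname{tr}Z\le\sqrt n\,\langle H,Z\rangle/\mu$. By Cauchy–Schwarz, $\langle H,Z\rangle^2\le(\sum g_i^2N_i)(\sum N_i)$. Therefore $\langle H,Z\rangle\le(\sqrt n/\mu)\sum g_i^2N_i$, which proves the upper bound. ∎

The next theorem is a counterpart, for the full AC problem, of the equivalence between stable steady states and economic optima in [1].

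**Theorem III.4 (Stability and Global Optimality).** Suppose there are no hard constraints and the relaxation is exact. Consider (3) without noise and with arbitrary gains. For an admissible equilibrium, the following statements are equivalent:

1. ***Stability:*** it is Lyapunov stable;
2. ***Certificate:*** $H_\circ\succeq0$;
3. ***Global optimality:*** it equals $(v,u,Z)=(v^\star,0,0)$.

If the relaxation is regular, nearby solutions converge exponentially to the optimum.

*Proof.* By (4), every equilibrium has $D=0$, and in particular $u=0$.

(2)⟹(3): By (6), $W$ solves the relaxation. Exactness and (2) give the claim.

(3)⟹(1): The energy $\Phi$ is nonincreasing, has compact sublevel sets and vanishes only at this state.

(1)⟹(2): Suppose the equilibrium value $A_0$ of $A$ has negative eigenvalues, all at most $-2h<0$. Split $x=x_-+x_+$ along the negative and nonnegative eigenspaces of $A_0$. Near the equilibrium, $|\dot x+A_0x|\le\frac h2|x|$. While $Q=|x_-|^2-|x_+|^2$ is positive,
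$$\dot Q\ge4h|x_-|^2-h|x|^2\ge2hQ .$$
Arbitrarily close solutions therefore leave a fixed neighborhood.

In the regular case, the derivative of $\Phi+\frac14|x|^2$ is locally at most $-D-\frac c2|x|^2$. Exponential convergence follows from (7). ∎

## IV. Global Convergence for All Gains

The suboptimal equilibria form continua, and a trajectory could drift along them while the unstable direction changes. We exclude this by feeding part of the dissipation back as noise. With $D_0=0$ and arbitrary gains $\kappa_i>0$, let
$$\dot\tau_i=\kappa_i\Big[\tfrac12D_i-\tau_i+\sum\nolimits_{j\sim i}(\tau_j-\tau_i)\Big],\qquad\tau_i(0)>0,\quad i=0,\dots,n. \tag{8}$$
The closed loop (3), (8) is time-invariant and uses only neighbor communication.

**Theorem IV.1 (Global Convergence without Time-Scale Separation).** Let Assumption 1 hold, with no hard constraints. For all gains $\alpha_i,\beta_i,\eta_i,\kappa_i>0$, every $\sigma\in(0,1]$ and every admissible initial state, the following statements hold almost surely:

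1. ***Safety:*** the solution of (3), (8) exists for all time, and $z_i(W(t))\in\Omega_i$ for all $i$ and $t$;
2. ***Regulation:*** $\dot v\to0$, $u\to0$, $\tau\to0$ and $C(W(t))\to f^\star$;
3. ***Global optimality:*** if the relaxation is exact, then $Z\to0$, and $v$ converges to the global minimizer $v^\star$ of (1);
4. ***Rate:*** if the relaxation is regular, all these quantities converge exponentially.

Since $vv^\dagger\preceq W$, every upper bound on a voltage magnitude or a line current that is built into $\Omega_i$ also holds for the physical state at all times. The frequency error of bus $i$ is $\operatorname{Im}(\dot v_i/v_i)$, which tends to zero whenever $v_i^\star\ne0$.

The proof rests on the following lemma. For $\delta\in(0,1]$, let $\chi$ equal $1$ on $(-\infty,-2\delta]$, equal $0$ on $[-\delta,\infty)$, and be affine in between. Define
$$\xi=\chi(A)x,\qquad \Sigma=\sigma^2\chi(A)\operatorname{diag}(\tau_1,\dots,\tau_n)\chi(A),\qquad q=\operatorname{tr}\Sigma .$$
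Then $q\le\sigma^2\sum\tau_i$, and
$$\ell\ge2\delta\quad\Longrightarrow\quad q\ge\sigma^2\min\nolimits_i\tau_i. \tag{9}$$

**Lemma IV.2 (Growth of the Unstable Component).** Let $\nu(t)>0$ be adapted and continuously differentiable, and put $V=|\xi|^2+\nu$. Then
$$d\log V\ge\Big[\frac{2\delta|\xi|^2-2|\xi||r|+\dot\nu}V+\frac{q\nu}{V^2}\Big]dt+dM. \tag{10}$$
Here $M$ is a local martingale with $d\langle M\rangle\le\frac q{2\nu}dt$, and on compact sets
$$|r|\le K\big(|\dot H||u|/\delta+|u|^3\big). \tag{11}$$

*Proof.* The path $A(t)$ is locally Lipschitz. For Hermitian matrices, $|\chi(A)-\chi(A')|\le|A-A'|/\delta$, as one sees entrywise by using an eigenbasis of $A$ on the left and one of $A'$ on the right. Thus $\chi(A(t))$ is locally Lipschitz, and
$$d\xi=(-A\xi+r)\,dt+\sigma\chi(A)\operatorname{diag}(\sqrt{\tau_i})\,dB,$$
$$r=\Big[\tfrac d{dt}\chi(A)\Big]x-\chi(A)\beta^{1/2}\big(|u_i|^2u_i\big)_{i\ge1}.$$
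This gives (11).

By the support of $\chi$, we have $\xi^\dagger A\xi\le-\delta|\xi|^2$. The martingale part of $V$ has quadratic variation rate $2\xi^\dagger\Sigma\xi\le2q|\xi|^2$. The second-order terms in Itô's formula for $\log V$ are therefore at least
$$\frac qV-\frac{q|\xi|^2}{V^2}=\frac{q\nu}{V^2}.$$
Finally, $|\xi|^2/V^2\le1/(4\nu)$ gives the bound on $\langle M\rangle$. ∎

*Proof of Theorem IV.1.*

**Step 1: dissipation.** Let $\Theta=\sum_i\tau_i/\kappa_i$ and $\bar\kappa=\max_i\kappa_i$. By (8), each $\tau_i$ stays positive and decays at most exponentially, and
$$\dot\Theta=\tfrac12D-\sum\nolimits_i\tau_i\ge\tfrac12D-\bar\kappa\Theta. \tag{12}$$
By (4), the nonnegative process $X=\Phi+\Theta$ has drift at most $-\frac12(D+\sum_i\tau_i)$. Hence $X+\frac12\int(D+\sum_i\tau_i)\,dt$ is a nonnegative local supermartingale.

Almost surely, therefore, the solution is global and $(v,u,Z)$ stays in a compact set of admissible states. Moreover, $X$ converges and $\int_0^\infty(D+\Theta)\,dt<\infty$. This proves statement 1.

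The noise integral in (3b) has finite total quadratic variation, so it converges. All drifts are bounded, so $(v,u,Z,\tau)$ is uniformly continuous in time. Since $D$ is a continuous function of the state, Barbalat's lemma gives $D\to0$ and $\Theta\to0$. Consequently $\dot v\to0$, $u\to0$, and $C(W(t))$ converges.

Suppose the limit exceeds $f^\star$. By (6), there is a rational $\delta\in(0,1]$ such that $\ell\ge2\delta$ for all large $t$. We show that this has probability zero.

**Step 2: the noise reaches every bus most of the time.** Let $\kappa=\operatorname{diag}(\kappa_i)$. Since the graph is connected, $e^{-\kappa(I+\mathcal L)}$ has positive entries. Hence there is $h_0>0$ with
$$\min\nolimits_i\tau_i(t)\ge h_0\Theta(t-1)\qquad(t\ge1).$$
Put $\varphi(t)=\log\Theta(t)-\log\Theta(t-1)+\bar\kappa$. By (12), $\varphi\ge0$. Since $\Theta$ is bounded above, telescoping gives $\int_1^T\varphi\,dt\le\bar\kappa T+O(1)$.

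For any $L>0$, the set $\{\varphi>L\}$ thus has upper density at most $\bar\kappa/L$. Outside this set,
$$\min\nolimits_i\tau_i(t)\ge h\,\Theta(t),\qquad h=h_0e^{-L}. \tag{13}$$
Fix $L=4\bar\kappa(\bar\kappa+\delta/2)/\delta$.

**Step 3: contradiction.** Apply Lemma IV.2 with $\nu=\varepsilon\Theta$, where
$$\varepsilon=\frac{2\delta\sigma^2h}{(\delta+\bar\kappa)^2}.$$
Then $d\langle M\rangle\le\frac{\bar\kappa}{2\varepsilon}dt$. So $M(t)=o(t)$ almost surely, simultaneously for all rational $\delta$.

By Lemma III.1 and (11), $|r|\le K|u|\sqrt D/\delta$. Since $u\to0$, eventually $|r|^2/\delta\le\varepsilon D/2$. We also have $2|\xi||r|\le\delta|\xi|^2+|r|^2/\delta$. With $w=\nu/V\in(0,1]$ and (12), the drift in (10) is then at least
$$\delta(1-w)-\bar\kappa w+(q/\nu)w^2. \tag{14}$$
This expression is never below $-\bar\kappa$.

Whenever (13) holds and $\ell\ge2\delta$, (9) gives $q/\nu\ge\sigma^2h/\varepsilon$. Minimizing over $w$ shows that (14) is then at least
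$$\delta-\frac{\varepsilon(\delta+\bar\kappa)^2}{4\sigma^2h}=\frac\delta2 .$$
It follows that
$$\liminf_{t\to\infty}\frac{\log V(t)}t\ge\frac\delta2-\frac{\bar\kappa}L\Big(\bar\kappa+\frac\delta2\Big)=\frac\delta4>0 .$$
But $V\le|x|^2+\varepsilon\Theta$ is bounded. This contradiction proves statement 2. Statement 3 follows from compactness, uniqueness of the relaxed solution, and (2).

**Step 4: rate.** In the regular case, the state eventually remains in the neighborhood of Lemma III.3. There, the drift of $X'=X+\frac14|x|^2$ is at most
$$-\tfrac12D-\tfrac14\sum\nolimits_i\tau_i-\tfrac c2|x|^2\le-c'X'$$
for some $c'>0$, by (7).

The martingale part of $X'$ has quadratic variation rate at most $\frac94\bar\kappa|x|^2\Theta\le3\bar\kappa X'^2$. So the martingale part of $\log X'$ is $o(t)$, and $\limsup t^{-1}\log X'\le-c'$. Together with (7) and the Lipschitz continuity of $H$, this proves statement 4. ∎

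## V. Hard Constraints and Settling Time

We now restore the sets $\mathcal K_i$. Write $d_i(W)=\operatorname{dist}(z_i(W),\mathcal K_i)$.

**Assumption 2.** There is $R_0\ge0$ such that $C(W)+R_0\sum_id_i(W)\ge f^\star$ for all $W\in\mathcal W$.

This holds whenever the relaxation has Lagrange multipliers. Fix a price cap $R>R_0$. In (3), use
$$f_t=C+R\sum\nolimits_i\sqrt{d_i^2+s^2},\qquad s=(1+t)^{-1/10},\qquad\tau_i=(1+t)^{-6/5}. \tag{15}$$
These two schedules are the same for every network. The gains remain constant and arbitrary.

**Theorem V.1 (Constrained Dispatch).** Let Assumptions 1 and 2 hold. For all gains, every $\sigma\in(0,1]$ and every admissible initial state, the system (3), (15) has the following properties:

1. ***Safety:*** almost surely, the solution is global and $z_i(W(t))\in\Omega_i$ for all $i$ and $t$;
2. ***Settling time:*** for $\varepsilon,p\in(0,1)$, with probability at least $1-p$,
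$$C(W(t))\le f^\star+\varepsilon,\qquad\sum\nolimits_id_i(W(t))\le\frac\varepsilon{R-R_0}\qquad\text{for all }t\ge(K/\varepsilon)^{40};$$
3. ***Global optimality:*** if the relaxation is exact, then almost surely $Z\to0$, and $v$ converges to the global minimizer of (1).

In statement 2, let $\Lambda=3(\Phi(0)+5n/2)/p$. The constant $K$ is polynomial in $R$, $1/p$, $\Lambda$ and the quantities listed in Section III, with the bounds on $W$ and $\nabla C$ taken over $\{W\in\mathcal W:C(W)\le f^\star+\Lambda\}$. The exponent $40$ is not optimized.

*Proof.* The function $\sqrt{d_i^2+s^2}$ is the distance from $(z_i,s)$ to $\mathcal K_i\times\{0\}$. It is convex, its gradient has norm at most one, and that gradient is locally $(2/s)$-Lipschitz in $(z_i,s)$. Also $\partial_tf_t\le0$, and
$$f_t-f^\star\ge\max\Big\{C-f^\star,\ (R-R_0)\sum\nolimits_id_i\Big\}\ge0. \tag{16}$$

Put $X=\Phi+\frac52n\sigma^2(1+t)^{-1/5}$. By (4), both $X$ and $X+\int D\,dt$ are nonnegative local supermartingales. By (16) and Assumption 1, this proves statement 1.

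Except with probability $p/3$, we have $X+\int D\,dt\le\Lambda$ at all times. On this event, Lemma III.1 gives $|\dot H|\le K(\sqrt D+|\dot s|)/s$. Since $|u|\le KD^{1/4}$, (11) and Young's inequality give
$$|r|\le\frac K{\delta s}\big(D+\dot s^2\big)^{3/4}. \tag{17}$$
A solution $W^\star$ of the relaxation has $f_t(W^\star)=f^\star+(n+1)Rs$. Hence (6) gives, for some $K_1\ge1$ of the type of $K$,
$$X\le K_1\big(\sqrt D+\ell+s\big). \tag{18}$$

Set $\varepsilon'=\varepsilon p/3$ and $\delta=\varepsilon'/(8K_1)$. Take $T\ge1$ with $T^{-1/10}\le2\delta$ and $T\ge\Lambda/(8\delta^2)$. Suppose that $X>\varepsilon'$ throughout $[T,2T]$.

By (18), $\sqrt D+\ell>6\delta$ on this interval. The times with $\sqrt D\ge4\delta$ have total length at most $\Lambda/(16\delta^2)\le T/2$. So $\ell\ge2\delta$ on a subset of length at least $T/2$.

Apply Lemma IV.2 on $[T,2T]$ with the constant $\nu=\sigma^2(1+2T)^{-6/5}$. Since $2|\xi|/V\le1/\sqrt\nu$, the drift in (10) is at least
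$$2\delta(1-w)+(q/\nu)w^2-|r|/\sqrt\nu,\qquad w=\nu/V .$$
The first two terms are nonnegative. When $\ell\ge2\delta$, (9) gives $q\ge\nu$, and their sum is at least $2\delta-\delta^2\ge\delta$.

By (17) and Hölder's inequality,
$$\int_T^{2T}\frac{|r|}{\sqrt\nu}\,dt\le\frac K\delta\,T^{1/10+3/5+1/4}\Big(\int_0^\infty(D+\dot s^2)\,dt\Big)^{3/4}\le\frac K\delta\,T^{19/20}.$$
Also $d\langle M\rangle\le2n\,dt$ on $[T,2T]$. By Chebyshev's inequality, $|M(2T)-M(T)|\le\sqrt{6nT/p}$, except with probability $p/3$.

On the other hand, $\nu\le V\le K+\nu$, so $\log V$ increases by at most $K+2\log T$. Combining these bounds gives
$$\delta T/2\le KT^{19/20}/\delta .$$
This is false for $T=(K/\varepsilon)^{40}$ with $K$ large enough, and this choice also meets the earlier conditions on $T$.

Thus, with probability at least $1-2p/3$, the process $X$ is at most $\varepsilon'$ at some time in $[T,2T]$. By the supermartingale inequality at the first such time, it later exceeds $\varepsilon$ with probability at most $\varepsilon'/\varepsilon=p/3$. Now (16) gives statement 2, after enlarging $K$.

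Since $\varepsilon$ and $p$ are arbitrary, almost surely every limit point of $W(t)$ solves the relaxation. Statement 3 follows as in Theorem IV.1. ∎

**Remark 2 (Inexact Relaxations).** Both convergence theorems give $C(W(t))\to f^\star$ without assuming exactness. The controller therefore always produces a lower bound for (1). If $Z\to0$, this certifies that the physical voltages approach global optimality.

## VI. Example: Removing a Loop Flow

Consider a ring of $m=n+1\ge5$ buses without shunts. The lines are identical, with unit series conductance and arbitrary susceptance. Let the cost be the total generation plus a voltage penalty:
$$C(W)=\langle\mathcal L,W\rangle+\frac k2\sum\nolimits_i(W_{ii}-1)^2 .$$
The flat profile has cost zero and gradient $\mathcal L$. Since $\mathcal L_\circ\succ0$, the relaxation is regular.

Among profiles of unit magnitude, the loop flow $v_i=e^{2\pi i\sqrt{-1}/m}$ is a strict local minimizer. Indeed, it is stationary, and its Hessian in the angles is $2\cos(2\pi/m)\mathcal L_\circ\succ0$. For large $k$, the penalized cost has a local minimizer nearby, with cost close to $2m(1-\cos(2\pi/m))>0$. Gradient feedback alone, that is, (3a) with $Z\equiv0$, is trapped there.

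By Theorem III.4, the same point is unstable for (3) with any gains. By Theorem IV.1, the closed loop almost surely leaves it and converges exponentially to the flat profile.

Regularity persists under convex perturbations of the cost that are $C^1$-small near the optimum. A nearby local minimizer then still has $(Hv)_\circ=0$ and $H_\circ\succ0$, so it solves the relaxation by (5). The same conclusion therefore holds for light loads and mildly heterogeneous prices.

## VII. Conclusions

When the semidefinite relaxation is exact, cycles, nonuniform losses and variable voltage magnitudes do not force a separation of time scales. A nearest-neighbor controller with arbitrary gains reaches the global economic optimum while respecting upper voltage and current ratings.

The result has several limits:

- The network is quasi-static, one bus serves as reference, and each bus knows the admittances of its own lines.
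- Constant-power demands must sit at converter-controlled buses. The uncontrolled constant-power buses of [1] are not covered.
- Power limits and lower voltage limits are guaranteed for the physical state only asymptotically.
- Exact enforcement of hard constraints uses the time-varying schedule (15).

It remains open whether the noise-free system converges to the optimum from almost every initial state.
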